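\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\dist}{dist}

\title{On Polyhedral Realization with Isosceles Faces\\ and with Few Edge Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Settling two problems of David Eppstein, we prove that every triangulated polyhedral graph can be realized with isosceles faces, but that no bounded number of edge lengths suffices to realize all such graphs. Our isosceles polyhedra are non-self-crossing, their faces are acute, and no two adjacent faces are coplanar. Isosceles realizations were previously known to exist for Kleetopes, and known not always to exist if convexity is required. For every $k$, we construct a triangulation all of whose non-self-crossing realizations, convex or not, have more than $k$ distinct edge lengths. The obstruction lies in the neighborhood of a single vertex. For convex realizations of $n$-vertex triangulations, we show that the worst-case number of edge lengths is $\Theta(n)$.
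\end{abstract}

\section{Introduction}

A \emph{triangulation} is a simple plane graph, with at least four vertices, whose faces are all triangles. A \emph{realization} of it is a placement of its vertices in $\mathbb{R}^3$ whose linear extension to the faces is injective, so that the faces form a non-self-crossing polyhedron. The realization is \emph{convex} if these triangles are the facets of a convex polyhedron. Steinitz's theorem gives every triangulation a convex realization~\cite{Ste}, but says nothing about the shapes of its faces. How regular can these shapes be made, and how much is gained by giving up convexity?

Malkevitch studied convex polyhedra with congruent isosceles faces~\cite{Mal}, and Gr\"unbaum found a triangulation that has no realization, convex or not, with all faces congruent~\cite{Gru}. Malkevitch later asked whether the faces of a convex realization can always be made isosceles, if they need not be congruent. Eppstein~\cite{Epp} showed that they cannot. His counterexamples are iterated \emph{Kleetopes}, where the Kleetope of a triangulation is formed by adding a degree-three vertex in each face. He also showed that these examples, like all Kleetopes of triangulations, have non-convex isosceles realizations. He posed the problem of finding a triangulation with no isosceles realization at all, and asked whether the number of distinct edge lengths needed to realize a polyhedral graph is bounded, with or without convexity. The results above give lower bounds of three lengths in the convex case and two in general, and we know of no better published bounds.

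Related work suggests that few lengths can go a long way. Doyle and Ellison~\cite{DoyEll} conjecture that one length suffices for triangulations of maximum degree six (allowing certain flat limiting cases), and verify this by computer for up to 50 vertices. Carmi, Dujmovi\'c, Morin, and Wood~\cite{CDMW} introduced the corresponding problem for drawings in the plane with crossings allowed. There, outerplanar graphs need only three lengths if edges may pass through vertices~\cite{AloFel}, and at most thirteen otherwise~\cite{BakFel}.

Our results are the following.
\begin{itemize}
\item Every triangulation has a realization whose faces are acute isosceles triangles, with no two adjacent faces coplanar (Theorem~\ref{thm:isosceles}). Thus the triangulation sought by Eppstein does not exist, and the answer to Malkevitch's question becomes positive without convexity.
\item For every $k$, some triangulation has more than $k$ distinct edge lengths in every realization (Theorem~\ref{thm:lengths}). Since a face has only three sides, this extends Gr\"unbaum's theorem from one face shape to any finite number of shapes.
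\item Some $n$-vertex triangulations have $\Omega(n)$ distinct edge lengths in every convex realization (Theorem~\ref{thm:convex}). This is optimal up to a constant factor.
\end{itemize}

\section{Preliminaries}

\subsection{Disks and layers}

By a \emph{disk} we mean a simple plane graph $D$ whose outer boundary is a chordless cycle $C$, whose bounded faces are triangles, and which has a vertex not on $C$. We peel disks into outerplanar layers, as is common in planar graph algorithms~\cite{Bak}. The \emph{level} of a vertex is its graph distance from $C$, and its \emph{parents} are its neighbors on the previous level. An edge or bounded face is \emph{level} if its vertices all have the same level. Every other bounded face has one level edge and two edges that join a vertex to a parent.

Let $H$ be the subgraph induced by level one. Because $C$ has no chords, every bounded face that meets $C$ also meets $H$. These faces form a ring around $H$. Their edges in $H$ form a closed walk $W$, which we direct counterclockwise, bounding the outer face of $H$. Thus $H$ is connected and outerplanar. Each bounded face of $H$ is either a level face of $D$ or is filled by a smaller disk, whose interior vertices have the same parents as they do in $D$.

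A \emph{block} of $H$ is a bridge or a maximal 2-connected subgraph. The edges of $W$ in a block $B$ form its boundary cycle $\partial B$, which has length two if $B$ is a bridge. Each directed edge $e$ of $W$ belongs to one face of the ring, whose third vertex $u(e)\in C$ we call the \emph{apex} of $e$. The edges with a given apex are consecutive in $W$, and the apexes occur in counterclockwise order around $C$. Every block has at least two different apexes, because the edges opposite a vertex of $C$ in its bounded faces form a path and cannot contain a cycle.

\begin{observation}\label{obs:potential}
A real function $g$ on the edges $uv$ with $u\in C$ and $v\in H$ has the form $g(uv)=t_u-y_v$ if and only if, for every block $B$, the \emph{block sum}
\[
\sum_{e=vv'\in\partial B}\bigl(g(u(e)v')-g(u(e)v)\bigr)
\]
is zero.
\end{observation}

\begin{proof}
We need $g(uv)+y_v$ to be constant along the path of neighbors of each $u$ in $H$. This prescribes the increment of $y$ along each edge of $W$. The blocks are joined in the pattern of a tree, so the increments are consistent exactly when they sum to zero around every block.
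\end{proof}

We use the following standard consequence of degree theory; see Lipman~\cite[Theorem 1]{Lip}.

\begin{lemma}\label{lem:degree}
If the vertices of a disk are placed in the plane so that $C$ is a counterclockwise convex polygon and every bounded face is a nondegenerate counterclockwise triangle, then the resulting straight-line drawing has no crossings.
\end{lemma}

\subsection{Patches and layouts}

A \emph{patch} is a single edge or a maximal outerplanar graph, with a distinguished directed outer edge called its \emph{base}. Its \emph{rim} is the path formed by the other outer edges; the rim of a single edge is that edge. A \emph{layout} of a patch places its vertices on the unit sphere, and its edges on great-circle arcs of lengths strictly between $0$ and $\pi$, so that the rim is a simple curve. The other edges may cross anything. A layout is determined by the position of its base, its edge lengths, and the orientations of its triangles. Hence a fixed patch has a bounded number of layouts, up to rotation, with lengths in any given set of bounded size.

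The \emph{oscillation} of a function is its maximum minus its minimum. Let $e$ be a great-circle arc of length $\ell<\pi$, with midpoint $x$, unit tangent $\tau$ at $x$, and normal $n=x\times\tau$. We write $b_x,b_\tau,b_n$ for the coordinates of a vector $b$ in this frame. Along $e$, the function $\ip{b}{\cdot}$ equals $b_x\cos r+b_\tau\sin r$ for $|r|\le\ell/2$. Comparing its values at $r=0$ and $r=\pm\ell/2$ shows that its oscillation on $e$ is
\begin{equation}\label{eq:osc}
\Omega\bigl(\ell|b_\tau|+\ell^2|b_x|\bigr),
\end{equation}
with an absolute constant.

\section{Existence of isosceles realizations}

Eppstein realizes a Kleetope by erecting a very tall pyramid over the circumcenter of each face~\cite{Epp}. We extend this idea by replacing the tip of a pyramid with an entire small layer, whose faces carry further pyramids of the same kind. All edges between two consecutive levels will have the same length. As these lengths tend to infinity at different rates, the conditions on the polyhedron become conditions on a drawing in the plane. We first solve this planar problem, and then lift its solution to space.

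\subsection{Blocks can be drawn with round faces}

Call a polygon \emph{round} if it is convex and counterclockwise, is inscribed in a circle whose center lies in its interior, and is isosceles if it is a triangle. Round triangles are acute.

\begin{lemma}\label{lem:rays}
Let $B$ be a block with boundary cycle $v_1,\dots,v_m$. Take $m$ distinct rays from the origin in counterclockwise order, with angle at most $\pi$ from each to the next. Then each $v_j$ can be placed on the $j$th ray, at distance between $1/2$ and $4^m$ from the origin, so that every bounded face of $B$ is round.
\end{lemma}

\begin{proof}
The \emph{lens} of a segment $pq$ is the set of points within distance $|p-q|$ of both $p$ and $q$. If $r\ne p,q$ lies on its boundary, then the two longest sides of $pqr$ are equal, so $pqr$ is acute and isosceles.

If some edge has its endpoints on opposite rays, begin by placing them on the unit circle. Otherwise, direct each edge of the tree of bounded faces toward the side whose rays span an angle greater than $\pi$. A sink of this tree is a face whose consecutive rays all make angles less than $\pi$, and we begin with this face. If it has at least four vertices, place them on the unit circle. If it is a triangle, place on the unit circle two vertices $p,q$ whose rays make an angle of at least $2\pi/3$. Their lens contains the origin, and we place the third vertex where its ray leaves the lens. Its distance from the origin is between $\sqrt3-1$ and $3$.

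Add the remaining faces one at a time, each along an edge $pq$ that has already been placed. The rays of the new vertices meet the open segment $pq$ and continue, in the correct order, to one side of it, which we call the outer side. The origin is not strictly on this side. If the new face is a triangle, place its third vertex where its ray leaves the lens of $pq$. Otherwise, take a circle through $p$ and $q$ centered slightly to the outer side of their midpoint, and place the new vertices where their rays leave this circle. If the center is close enough to the midpoint, it lies inside the new face.

In both cases the new vertices lie on or beyond the outer semicircle with diameter $pq$. On that semicircle, the distance from the origin is smallest at $p$ or $q$. The new vertices therefore have distances between $\min(|p|,|q|)$ and $4\max(|p|,|q|)$, and the stated bounds follow.
\end{proof}

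When a directed edge $e$ has been drawn, we also write $e$ for its displacement vector.

\begin{lemma}\label{lem:block}
Identify the vertices of $C$ with distinct unit vectors in counterclockwise order. Then every block $B$ of $H$ has a drawing with distinct vertices and round bounded faces such that
\begin{equation}\label{eq:block}
\det(u(e),e)>0\quad\text{for all }e\in\partial B,
\qquad\text{and}\qquad
\sum_{e\in\partial B}\ip{u(e)}{e}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_j$ be the apex of $v_jv_{j+1}$. Choose polar angles $\varphi_j$ for these apexes so that $\varphi_0\le\varphi_1\le\dots\le\varphi_m=\varphi_0+2\pi$. There are at least two different apexes, so $\varphi_j-\varphi_{j-1}<2\pi$ for all $j$. Call $v_j$ a \emph{corner} if $u_{j-1}\ne u_j$, and number the vertices so that $v_1$ is a corner. Give $v_j$ the ray at angle
\[
\psi_j=\begin{cases}(\varphi_{j-1}+\varphi_j)/2&\text{if $v_j$ is a corner,}\\ \varphi_j+\delta^{m+1-j}&\text{otherwise.}\end{cases}
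\]
For small $\delta>0$ these rays meet the conditions of Lemma~\ref{lem:rays}. Let $r_j\in[1/2,4^m]$ be the resulting distances from the origin. Then
\[
\det(u_j,v_{j+1}-v_j)=r_{j+1}\sin(\psi_{j+1}-\varphi_j)-r_j\sin(\psi_j-\varphi_j).
\]
The first sine is positive. The second is negative if $v_j$ is a corner, and is otherwise $O(\delta)$ times the first. So the determinant is positive for small $\delta$. The sum in \eqref{eq:block} equals $\sum_j\ip{u_{j-1}-u_j}{v_j}$. Each term is zero, because each corner lies on the bisector of its two apexes.
\end{proof}

\subsection{Disks have balanced drawings}

A \emph{balanced drawing} of a disk is a crossing-free straight-line drawing $v\mapsto p_v$, with counterclockwise bounded faces and acute level faces, together with a weight $w_v$ for each vertex not on $C$, such that
\begin{align}
|p_u-p_v|^2-w_v&=0&&\text{whenever $u$ is a parent of $v$,}\label{eq:parent}\\
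|p_a-p_b|^2-|p_a-p_c|^2&=0&&\text{for each level face $abc$, with one chosen labeling.}\label{eq:level}
\end{align}
The drawing is \emph{regular} if the derivative of the left sides, with respect to all positions and weights, is surjective. These notions are preserved by orientation-preserving similarities, with weights scaled like squared lengths.

\begin{lemma}\label{lem:balanced}
Let $D$ be a disk, and let $U$ be a drawing of its outer cycle $C$ as a round polygon. Then $D$ has regular balanced drawings in which $C$ is arbitrarily close to $U$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Normalize $U$ to be inscribed in the unit circle, and identify each $u\in C$ with its unit vector. Draw the blocks of $H$ by Lemma~\ref{lem:block}, and translate them so that they agree at cut vertices. Call the resulting placement $q^\circ$. (If $H$ is a single vertex, put it at the origin.)

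\emph{Filling the faces.} The bounded faces of $H$ can be ordered so that each meets the union of the earlier ones in an edge, a vertex, or nothing. For each face that is filled by a smaller disk, induction provides a regular balanced drawing of that disk with almost the same boundary. Glue these drawings, the level faces of $H$, and the bridges together, using similarities close to the identity. This gives a placement $q$ of $D-C$, as close as we like to $q^\circ$ on $H$. It satisfies all of \eqref{eq:parent} and \eqref{eq:level} except the equations for edges between $C$ and $H$. Call the satisfied equations \emph{inner} and the others \emph{outer}.

The derivative of the inner equations is surjective. Indeed, we can obtain any prescribed rates of change separately in each face of $H$, by induction or because the one equation of a level face has nonzero gradient. Adding an infinitesimal similarity to the motion of a face does not change these rates. An infinitesimal similarity can have any prescribed velocities at two points, so we can make the motions agree by processing the faces in order.

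\emph{Attaching the outer cycle.} For angles $\theta=(\theta_B)$, form $q(\theta)$ by rotating each block $B$, with everything inside it, through $\theta_B$, keeping the blocks attached at cut vertices and keeping one vertex fixed. For a small parameter $s$, put
\[
p_v=s\,q_v(\theta)\quad(v\notin C),\qquad p_u=(1+st_u)u\quad(u\in C),\qquad w_v=1+2sy_v\quad(v\in H),
\]
and scale the other weights by $s^2$. The inner equations hold for all $\theta,t,y$. After division by $2s$, the outer equations become
\begin{equation}\label{eq:outer}
t_u-y_v-\ip{u}{q_v(\theta)}+\tfrac{s}{2}\,|t_uu-q_v(\theta)|^2=0.
\end{equation}
At $s=0$, $q=q^\circ$, and $\theta=0$, they have a solution $(t,y)$, by Observation~\ref{obs:potential} and \eqref{eq:block}. Their derivative with respect to $(\theta,t,y)$ is surjective there. To see this, note that varying $t$ and $y$ produces every function with zero block sums. Varying $\theta_B$ changes only the block sum of $B$, at the nonzero rate $\sum_{e\in\partial B}\det(u(e),e)$.

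By the implicit function theorem, \eqref{eq:outer} has a nearby solution, still with surjective derivative, for all small $s$ and all $q$ close to $q^\circ$ on $H$. The same holds if the unit vectors $u$ are moved slightly, and the solution can be chosen to depend continuously on these data. Fix $q$ and then take $s>0$ small. Varying $(\theta,t,y)$ controls the outer equations without affecting the inner ones, so the whole system has surjective derivative.

\emph{Planarity.} Faces that do not meet $C$ are counterclockwise by construction. So is each face on an edge of $C$, because its third vertex is near the origin, which is interior to $U$. The ring face on an edge $e$ of $W$ has twice its signed area equal to $s\det(u(e),e)+O(s^2)$, where $e$ is measured in $q(\theta)$. This is positive by \eqref{eq:block} and continuity. Lemma~\ref{lem:degree} completes the proof.
\end{proof}

\subsection{Coplanar faces can be avoided}

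This subsection is needed only to ensure that adjacent faces of our polyhedron are not coplanar. Call a balanced drawing \emph{strict} if it has the following two properties.
\begin{description}
\item[(a)] When two level faces share an edge, the four points $(p_v,w_v)\in\mathbb{R}^3$ given by their vertices are not coplanar.
\item[(b)] When two faces share the edge from a vertex $v$ to a parent $u$, their level edges are not parallel, unless these edges are $vv'$ and $vv''$ and the vertices $v,v',v''$ have a common parent other than $u$.
\end{description}

\begin{lemma}\label{lem:strict}
The drawings of Lemma~\ref{lem:balanced} can be chosen to be strict.
\end{lemma}

\begin{proof}
We add strictness to the induction. It remains to check (a) for faces of $H$ and (b) for faces of the ring.

\emph{Generic blocks.} An \emph{angle} of a block is the directed angle, modulo $\pi$, between lines $xy$ and $xz$ through three distinct vertices of the block. Before filling the faces, we perturb $q^\circ$, keeping its faces round, so that
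\begin{equation}\label{eq:generic}
\text{no angle is $0$ or $\pi/2$, and no two blocks have an angle in common.}
\end{equation}
Treat the blocks in turn. Let $\Gamma$ be the countable group generated by $\pi/2$ and the angles of the earlier blocks. Reposition the vertices of the current block in the order of their construction in Lemma~\ref{lem:rays}, keeping all angles outside $\Gamma$. Each vertex must avoid countably many lines, and countably many circles on which two earlier vertices subtend an angle $\gamma\in\Gamma$. The vertex is either free to move in an open set, or confined to a circle that passes through three earlier vertices or is centered at one. If that circle were forbidden, the inscribed angle theorem would make $\gamma$ or $2\gamma$ an angle among earlier vertices, which is impossible. So the perturbation exists. The open condition \eqref{eq:generic} persists in $q$ if the faces are filled accurately enough.

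Now fix $q$, set $s=0$, and let the polar angles $\varphi_u$ of the unit vectors $u$ vary. The vanishing of the block sum determines $\theta_B$ as an analytic function of $\varphi$. By implicit differentiation and \eqref{eq:block}, $\partial\theta_B/\partial\varphi_u$ is positive if $u$ is an apex of $B$, and zero otherwise. We show that each instance of (a) or (b) either holds automatically, or holds for small $s>0$ whenever $\varphi$ avoids the zeros of an analytic function that is not identically zero. Choosing first $\varphi$ and then $s$ will finish the proof.

\emph{Condition (b).} Two consecutive sides of $C$ are not parallel, and by \eqref{eq:generic} neither are two adjacent edges of one block. The direction of an edge of $B$ depends exactly on the $\varphi_u$ for apexes $u$ of $B$, and that of a side $uu'$ of $C$ depends exactly on $\varphi_u$ and $\varphi_{u'}$. Two directions can agree for all $\varphi$ only if they depend on the same variables. This leaves two cases. In both we use the fact that, by \eqref{eq:outer} with $s=0$, the common neighbors of $u$ and $u'$ in $q(\theta)$ lie on a line $\ell$ perpendicular to $u-u'$. If a block has only these two apexes, then its two corners lie on $\ell$, and by \eqref{eq:generic} its other vertices do not.
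\begin{itemize}
\item The level edges are a side $uu'$ of $C$ and an edge $vv'$ of a block whose apexes are $u$ and $u'$. Then $v$ is on $\ell$. If the edges were parallel, the block would have a right angle at $v$, contrary to \eqref{eq:generic}.
\item The level edges are consecutive edges $e,e'$ of $W$, in different blocks $B,B'$ that have the same apexes. Starting at $e'$, the walk $W$ completes $\partial B'$ before it reaches any edge of $B$. The interval of $W$ belonging to a common apex $u'\ne u$ must therefore include the last edge of $\partial B'$, which ends at $v$. Hence $u'$ is unique and $v$ is on $\ell$. By \eqref{eq:generic}, $e$ and $e'$ can be parallel only if both lie on $\ell$. Their endpoints are then all adjacent to $u'$, which is the exception allowed in (b).
\end{itemize}

\emph{Condition (a).} Let the two faces lie in block $B$, and let $(\lambda_v)$ be a nontrivial affine dependence among their four vertices. Two acute triangles on opposite sides of a common edge have no common circumcircle, so $A=\sum\lambda_v|q_v|^2$ is nonzero. Since $\sum\lambda_v=0$, there are numbers $\mu_e$ such that every function $f$ satisfies
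\[
\sum_v\lambda_vf(v)=\sum_{e=vv'\in\partial B}\mu_e\bigl(f(v')-f(v)\bigr).
\]
For each apex $u$ of $B$, let $E_u$ and $F_u$ be the sums of $e$ and of $\mu_ee$ over the edges of $\partial B$ with apex $u$, measured in $q$. Then $\sum E_u=\sum F_u=0$. Let $z_u$ be $p_u$ rotated through $-\theta_B$. By \eqref{eq:parent}, the increment of $w_v-|p_v|^2$ along an edge $vv'$ with apex $u$ is $-2\ip{p_u}{p_{v'}-p_v}$. Consequently
\[
\sum_v\lambda_vw_v=s^2A-2s\sum_u\ip{z_u}{F_u},\qquad \sum_u\ip{z_u}{E_u}=0.
\]
We need $\sum\lambda_vw_v\ne0$. This is automatic if there is a constant $c$ with $F_u=cE_u$ for all $u$. It therefore suffices to find such a constant when $\sum\ip{z_u}{F_u}$ vanishes at $s=0$ for all $\varphi$.

At $s=0$, the tuples $(z_u)$ fill an open part of the hypersurface $\sum\ip{z_u}{E_u}=0$ in a product of unit circles, and $\det(z_u,E_u)>0$. By Lagrange multipliers, at each such tuple there is a number $c$ with $\det(z_u,F_u-cE_u)=0$ for all $u$. Any one $z_u$ determines $c$. If there are at least three apexes, we can vary any $z_u$ while holding another fixed, and this forces $F_u=cE_u$. If there are only two apexes $u,u'$, then $F_u-cE_u=-(F_{u'}-cE_{u'})$ is parallel to $z_u$ and perpendicular to $z_u-z_{u'}$, so it is zero.
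\end{proof}

\subsection{Balanced drawings lift to isosceles polyhedra}

\begin{theorem}\label{thm:isosceles}
Every triangulation has a realization in which all faces are acute isosceles triangles and no two adjacent faces are coplanar.
\end{theorem}

\begin{proof}
For $K_4$, use the regular tetrahedron. In any other triangulation choose a vertex $r$ that belongs to no separating triangle; if there are separating triangles, any vertex inside an innermost one will do. Removing $r$ leaves a disk $D$, whose outer cycle $C$ consists of the neighbors of $r$. Take a strict regular balanced drawing of $D$, with $C$ close to a regular polygon centered at the origin. Give $r$ level $-1$, make it the parent of each vertex of $C$, and put $p_r=0$ and $w_v=|p_v|^2$ for $v\in C$. Each new equation \eqref{eq:parent} has its own new weight, so the system remains regular. We fix $w_r=0$.

Let $N$ be the largest level. For small $\varepsilon>0$, define $R_k=\varepsilon^{k-N-1}$, and define $Z_k$ by $Z_0=0$ and $Z_k-Z_{k-1}=R_k$. Place each vertex $v$ of level $k$ at
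\[
\Bigl(p_v,\ Z_k-\frac{w_v}{2R_k}\Bigr)\in\mathbb{R}^3.
\]
The edge from $v$ to a parent $u$ has length exactly $R_k$ when
\[
|p_u-p_v|^2-w_v+\varepsilon w_u+\frac{(w_v-\varepsilon w_u)^2}{4R_k^2}=0.
\]
A level face $abc$ on level $k$ has its two sides at $a$ equal when
\[
|p_a-p_b|^2-|p_a-p_c|^2+\frac{(w_a-w_b)^2-(w_a-w_c)^2}{4R_k^2}=0.
\]
These equations are polynomial in $p$, $w$, and $\varepsilon$, and at $\varepsilon=0$ they reduce to \eqref{eq:parent} and \eqref{eq:level}. By regularity and the implicit function theorem, for small $\varepsilon$ they have solutions that converge to our balanced drawing. The level faces are then isosceles, and acute by continuity. Every other face has two equal sides whose length tends to infinity and a third side of bounded length, so it too is acute and isosceles.

The drawing of $D$ remains crossing-free, so its faces form the graph of a piecewise linear function $f$ over a convex polygon $\Pi$. The faces at $r$ form the graph of another function $g$ over $\Pi$, equal to $f$ on $\partial\Pi$. Write $f=f_0+f_1$ and $g=g_0+g_1$, where $f_0$ and $g_0$ interpolate the values $Z_k$. Then $f_0\ge0$, and $g_0(x)\le-cR_0\dist(x,\partial\Pi)$ for a constant $c>0$. The function $f_1-g_1$ vanishes on $\partial\Pi$ and has Lipschitz constant $O(\varepsilon)$. Thus $f>g$ in the interior of $\Pi$ for small $\varepsilon$, and we have a realization.

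Finally, consider two adjacent faces. If both are level, they are not coplanar by (a). If only one is level, its slope tends to zero while the other's tends to infinity. If neither is level but their common edge is, then their slopes across that edge either have opposite signs or have different orders $R_k$ and $R_{k+1}$. If their common edge is not level, their planes converge to the vertical planes through their level edges. These planes are different, by the convexity of $C$ for faces at $r$ and by (b) for other faces, except in the special case allowed by (b). In that case $v,v',v''$ are three points of a circle in the plane bisecting $u$ and the other common parent. They span this plane, and it does not contain $u$.
\end{proof}

\section{Nonexistence of realizations with few edge lengths}

Our examples consist of a patch and one more vertex adjacent to all of it. Seen from that vertex, a realization becomes a layout of the patch. If the layout has few lengths, its rim contains many congruent curves. We show that disjoint congruent curves cannot be close together if they are folded. The curves must therefore spread out, and spreading them out creates folds on a larger scale. Only boundedly many scales are available, so repeating this argument leads to a contradiction.

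\subsection{Folded curves cannot be displaced slightly}

For a nonempty set $X$ on the unit sphere, define
\[
\fold(X)=\inf_{|b|=1}\ \sup\bigl\{|x-y| : x,y\in X,\ \ip{b}{x}=\ip{b}{y}\bigr\}.
\]
This quantity can only increase when $X$ is enlarged. The next proof uses the idea behind the horizontal chord theorems of L\'evy and Hopf~\cite{Hop}.

\begin{lemma}\label{lem:chord}
Let $X$ be a simple path made of $N$ great-circle arcs, each shorter than $\pi$, and let $g$ be a rotation with $gX\cap X=\emptyset$. Then $\fold(X)\le2\pi N\max_{x\in X}|gx-x|$.
\end{lemma}

\begin{proof}
Let $g$ rotate about the unit vector $b$ by an angle $\alpha\in(0,\pi]$. The path avoids the fixed points $\pm b$. Using longitude and latitude, we can therefore lift it to an infinite horizontal strip, where it is disjoint from its horizontal translate by $\alpha$.

A horizontal line meets the lifted path in at most $2N$ components. Each is a point or a segment shorter than $\alpha$. Between two components that are consecutive along the path, the path stays on one side of the line. The ends of such a piece are less than $\alpha$ apart: otherwise it would share an endpoint with its translate, or their endpoints would alternate along the line, and they would intersect.

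Hence two points $x,y\in X$ on the same circle of latitude differ in longitude by less than $4N\alpha$. If this circle has Euclidean radius $r$, then $|x-y|\le4N\alpha r$, while $|gx-x|=2r\sin(\alpha/2)\ge2\alpha r/\pi$.
\end{proof}

\subsection{Rotated arcs create folds}

Let $a$ be a unit vector and let $0<\rho<\pi$. Call a great-circle arc, shorter than $\pi$, \emph{$\kappa$-transverse} if it has length at least $\kappa\rho$, lies within spherical distance $\rho/\kappa$ of $a$, and satisfies $|\ip{a}{\tau}|\ge\kappa\rho$ for all of its unit tangents $\tau$. Let $T_t$ denote rotation about $a$ by angle $t$.

\begin{lemma}\label{lem:fold}
For each $\kappa>0$ there is $L\ge1$, independent of $\rho$, with the following property. Let $e$ be $\kappa$-transverse, and let $X$ contain $T_{t_i}e$ and $T_{t_i+\gamma_i}e$ for $i=1,2$, where
\[
0<\gamma\le\gamma_1,\gamma_2\le2\gamma\qquad\text{and}\qquad L\gamma\le t_2-t_1\le1/L.
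\]
Then $\fold(X)\ge\rho\gamma/L$.
\end{lemma}

\begin{proof}
Implicit constants in this proof depend only on $\kappa$, and we take $L$ large compared with them. Fix a unit vector $b$. In the frame $x,\tau,n$ at the midpoint of $e$, let $b_x,b_\tau,b_n$ be the coordinates of $T_{-t}b$, and put $\beta(t)=(\rho b_x,b_\tau,b_n)$. Differentiating gives
\[
\beta'=\begin{pmatrix}0&\rho a_n&-\rho a_\tau\\ -a_n/\rho&0&a_x\\ a_\tau/\rho&-a_x&0\end{pmatrix}\beta.
\]
The entries of this matrix are $O(1)$, because $a_\tau$ and $a_n$ are $O(\rho)$. So $|\beta(t)|$ stays within a constant factor of $h=|\beta(t_1)|>0$ for the values of $t$ we consider. Also $|\rho a_\tau|+|a_x|=\Omega(1)$: if $\rho\le\kappa$ then $a_x\ge\cos1$, and otherwise $|\rho a_\tau|\ge\kappa^3$.

Let $\bar\beta$ consist of the first two coordinates of $\beta$, and put $\Delta=t_2-t_1$. If $|\bar\beta(t_1)|\le\Delta h$, then $|b_n(t_1)|=\Omega(h)$ and
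\[
\bar\beta(t_2)-\bar\beta(t_1)=\Delta\, b_n(t_1)\,(-\rho a_\tau,a_x)+O(\Delta^2h),
\]
which has length $\Omega(\Delta h)$. In any case, then, $|\bar\beta(t_i)|=\Omega(L\gamma h)$ for one of the two indices $i$. By \eqref{eq:osc}, the oscillation of $\ip{b}{\cdot}$ on $T_{t_i}e$ is $\Omega(L\rho\gamma h)$.

On the other hand, each point of $e$ has the form $y=x\cos r+\tau\sin r$ with $r=O(\rho)$, so
\[
\frac{d}{dt}\ip{b}{T_ty}=b_x'\cos r+b_\tau'\sin r=O(\rho h).
\]
Rotating by a further angle $\gamma_i$ therefore changes each value of $\ip{b}{\cdot}$ on the arc by only $O(\rho\gamma h)$. For large $L$, the ranges of this function on $T_{t_i}e$ and $T_{t_i+\gamma_i}e$ must overlap. Choose $y,y'\in e$ such that $T_{t_i}y$ and $T_{t_i+\gamma_i}y'$ give the same value. The distance between these two points is $d=|y-z|$, where $z=T_{\gamma_i}y'$. By transversality,
\[
\kappa\rho|y-y'|\le|\ip{a}{y-y'}|=|\ip{a}{y-z}|=\bigl|\ip{a-\tfrac{y+z}{2}}{y-z}\bigr|=O(\rho d).
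\]
Thus $|z-y'|\le d+|y-y'|=O(d)$. But $|z-y'|=2|a\times y'|\sin(\gamma_i/2)$, and transversality gives $|a\times y'|\ge\kappa\rho$. Hence $d=\Omega(\rho\gamma)$. As $b$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Iterated fans exhaust the available scales}

Fix a patch $Q$. For a patch $P$, construct the \emph{fan} $F_m(P)$ as follows. Join a \emph{center} $a$ to every vertex of a path $c_0c_1\dots c_{2m}$, and take $ac_0$ as the base. For $1\le i\le m$, attach a copy of $Q$ by its base to $c_{2i-2}c_{2i-1}$, and a copy of $P$ by its base to $c_{2i-1}c_{2i}$. We call these copies of $Q$ \emph{markers}. The rims of the attached patches are edge-disjoint subpaths of the rim of the fan. An \emph{iterated fan} is a patch obtained from a single edge by repeating this operation, with varying $m$ and the same $Q$.

Suppose that the lengths in a layout belong to a finite set $\Lambda\subset(0,\pi)$, and let $\rho=\max\Lambda$. Call a marker \emph{$\kappa$-steep} if $\ip{a}{\cdot}$ has oscillation at least $\kappa\rho^2$ on its rim, where $a$ is the center of its own fan.

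\begin{observation}\label{obs:steep}
The rim of a $\kappa$-steep marker contains a $\kappa'$-transverse arc, where $\kappa'>0$ depends only on $\kappa$ and $Q$.
\end{observation}

\begin{proof}
If the rim has $N$ edges, then it lies within distance $(N+1)\rho$ of $a$, and one edge has oscillation at least $\kappa\rho^2/N$. This edge has length at most $\rho$, so somewhere on it $|\ip{a}{\tau}|\ge\kappa\rho/N$. Everywhere on it $|\ip{a}{\tau}|\le(N+1)\rho$, so its length is at least $\kappa\rho/(N(N+1))$. Since $\ip{a}{\tau}$ is 1-Lipschitz along the edge, a subarc of half this last length has the required properties.
\end{proof}

\begin{lemma}\label{lem:fans}
For every $K$, $Q$, and $\kappa>0$, there is an iterated fan such that, whenever $|\Lambda|\le K$, every layout with lengths in $\Lambda$ has a marker that is not $\kappa$-steep.
\end{lemma}

\begin{proof}
No constant or patch chosen in this proof will depend on $\Lambda$. Call a layout \emph{admissible} if its lengths are in $\Lambda$ and all its markers are $\kappa$-steep. Let $L$ be given by Lemma~\ref{lem:fold} for the constant $\kappa'$ of Observation~\ref{obs:steep}.

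\emph{The scales.} In a fan, let $\theta_i\in\mathbb{R}/2\pi\mathbb{Z}$ be the longitude of $c_{2i-1}$ about $a$, measured from $c_0$, and put $\theta_0=0$. Each difference $\theta_i-\theta_{i-1}$ is a signed sum of at most two angles of spherical triangles (possibly degenerate) with sides in $\Lambda$. These sums form a set $A$ whose size is at most a constant $d=d(K)$. For a constant $M\ge2$ chosen below, let $\Sigma$ be the set of sums of at most $M$ elements of $A$, with repetition allowed. Let $S$ be the set of distances, along the circle, between elements of $\Sigma$.

The set $S$ meets only $O(\log M)$ of the dyadic intervals $[2^k,2^{k+1})$. Indeed, if it contains $r$ positive numbers, each more than twice the previous one, then these have $2^r$ distinct subset sums. Each sum is an integer combination of $2\pi$ and representatives of the elements of $A$, with coefficients $O(rM)$. Thus $2^r\le(O(rM))^{d+1}$, giving $r=O(\log M)$.

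List $S$ as $0=s_0<s_1<\cdots$, and put $s_j=\infty$ for $j\ge|S|$. We prove by induction that for each $j$ there are an iterated fan $P_j$ and a constant $\delta_j>0$ such that
\begin{equation}\label{eq:claim}
\text{the rim of every admissible layout of $P_j$ has fold at least }\delta_j\rho s_j.
\end{equation}
Since $|S|$ is bounded independently of $\Lambda$, the lemma follows by taking $j$ large.

Let $P_0$ be a single edge. Given $P_j$, let $P_{j+1}=F_m(F_m(F_m(F_m(P_j))))$, for a large $m$ chosen below. Consider an admissible layout of $P_{j+1}$, and write $s=s_j$ and $s'=s_{j+1}$. The layout contains admissible layouts of $P_j$, so $s$ is finite and the fold of the rim is at least $\delta_j\rho s$. We will take $\delta_{j+1}=\min\{\delta_j/(10m),\,2/(5L)\}$, so we may assume that $s'>10ms$.

In each fan of the four new generations, approximate $\theta_i$ by $\sigma_i$ as follows. Start with $\sigma_0=0$. If some earlier $\sigma_k$ is within distance $s$ of $\sigma_{i-1}+\theta_i-\theta_{i-1}$, let $\sigma_i=\sigma_k$. Otherwise let $\sigma_i=\sigma_{i-1}+\theta_i-\theta_{i-1}$, and call this value \emph{new}. Then $\sigma_i$ is always within $ms$ of $\theta_i$. The $r$th new value is a sum of at most $r$ elements of $A$, so the first $M$ new values belong to $\Sigma$. Their mutual distances belong to $S$ and exceed $s$, so they are at least $s'$. We distinguish two cases.

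\begin{description}
\item[Some fan has at least $M$ new values.] Consider the indices of the first $M$. After rotation by $-\theta_i$ about the center, the $i$th marker has one of a bounded number of positions. Hence, for $\Omega(M)$ of these indices, this position is the same and the angles $\theta_i$ lie in a common interval of length $1/L$. By Observation~\ref{obs:steep}, there is a single $\kappa'$-transverse arc $e$ such that the rim contains $T_{\theta_i}e$ for all of these indices.

Sort the selected angles. Each gap between consecutive angles differs by at most $2ms<s'/5$ from an element of $S$ that is at least $s'$. Therefore $\Omega(M/\log M)$ of the gaps have lengths in the same dyadic interval $[\gamma,2\gamma)$, and $\gamma\ge2s'/5$. The implicit constant depends only on $K$, $Q$, and $\kappa$, so we can fix $M$, once and for all, to make the number of these gaps exceed $L+1$. The left endpoints of the first and last of them are between $L\gamma$ and $1/L$ apart. By Lemma~\ref{lem:fold}, the fold of the rim is at least $2\rho s'/(5L)$, as required.

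\item[Every fan has fewer than $M$ new values.] Then every $\sigma_i$ belongs to $\Sigma$. We show that this is impossible for large $m$. Implicit constants may now also depend on $P_j$ and $\delta_j$, but not on $m$.

Define the \emph{frame} of a directed edge to be the rotation that takes the north pole to its first endpoint and the zero meridian to its direction. If the base of a fan has frame $g$, then the base of its $i$th copy of $P$ has frame $gZ(\theta_i)G$. Here $Z$ denotes rotation about the pole, and $G$ is one of $O(1)$ rotations, determined by the triangle $ac_{2i-1}c_{2i}$, that move the pole by at most $\rho$. Normalize the base of $P_{j+1}$ to have the identity frame. Each of its $m^4$ copies of $P_j$ then has a frame of the form
\[
g=Z(\theta^{(1)})G_1\,Z(\theta^{(2)})G_2\,Z(\theta^{(3)})G_3\,Z(\theta^{(4)})G_4.
\]
We can select $\Omega(m^4)$ copies that have the same $G_1,\dots,G_4$, the same approximations $\sigma^{(k)}\in\Sigma$ to the four angles, and the same layout relative to their frames. Their rims have the form $gX$ for one path $X$. If $X$ has $N$ edges, it lies in the cap $Y$ of spherical radius $N\rho$ about the pole.

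Let $g_0$ be the product above with each $\theta^{(k)}$ replaced by $\sigma^{(k)}$. When such a product is applied to a point of $Y$, every factor $Z$ acts on a point within $(N+4)\rho$ of the pole. Replacing the angles one at a time gives
\begin{equation}\label{eq:near}
|gz-g_0z|=O(m\rho s)\qquad\text{for all }z\in Y.
\end{equation}
If $s=0$ the selected rims coincide, which is impossible. So assume $s>0$.

Let $x$ be the pole, let $y$ be a point at spherical distance $\rho/2$ from it, and fix a small constant $\eta>0$. By \eqref{eq:near}, the points $gx$ can be covered by $O(m^2)$ cells of diameter $\eta\rho s$. Once the cell of $gx$ is known, $gy$ lies within $O(\eta\rho s)$ of a fixed circle, and in a fixed ball of radius $O(m\rho s)$. Its possible positions can then be covered by $O(m)$ cells of the same diameter. This divides $\Omega(m^4)$ copies into $O(m^3)$ classes, with a constant that depends on $\eta$. For large $m$ some class has three copies, and two of these have disjoint rims $gX$ and $g'X$.

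The linear map $g-g'$ sends each of $x$, $y$, and $x\times y$ to a vector of length at most $2\eta\rho s$. Since $\sin(\rho/2)\ge\rho/\pi$, every point of $Y$ is a linear combination of these three vectors with coefficients $O(N)$. Applying Lemma~\ref{lem:chord} to $g^{-1}g'$ gives $\fold(X)\le cN^2\eta\rho s$ for an absolute constant $c$. Choosing $\eta<\delta_j/(cN^2)$, and then $m$, contradicts \eqref{eq:claim} for $P_j$.\qedhere
\end{description}
\end{proof}

\subsection{The number of edge lengths is unbounded}

A long marker can still fail to be steep, by running along the equator of its center. We exclude this possibility by applying Lemma~\ref{lem:fans} twice.

\begin{lemma}\label{lem:patch}
For every $K\ge0$ there is a patch all of whose layouts have more than $K$ distinct edge lengths.
\end{lemma}

\begin{proof}
For $K=0$, take a single edge. For $K>0$, let $Q$ be a patch for $K-1$, and let its rim have $N$ edges. Apply Lemma~\ref{lem:fans} to $K$, $Q$, and a small $\kappa$ depending only on $N$, obtaining a patch $Q'$. Consider any layout of $Q'$ with at most $K$ lengths, and let $\Lambda$ be its set of lengths. Each marker uses all of $\Lambda$, including $\rho$, so its rim has an edge of length at least $\rho/N$.

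Choose such an edge $e$ in a marker that is not $\kappa$-steep, and let $a$ be the center of its fan. If $\kappa$ is small enough, \eqref{eq:osc} gives $|a_x|,|a_\tau|\le1/2$ in the frame at the midpoint of $e$. Hence $|a_n|\ge1/\sqrt2$, and $a$ is at spherical distance at least $\pi/3$ from this midpoint. It follows that $(N+1)\rho\ge\pi/3$, so the length of $e$ is bounded below in terms of $N$. The endpoints of $e$, its midpoint, and $a$ therefore span a tetrahedron whose volume is bounded below in terms of $N$. All four points lie on the rim of $Q'$. Thus there is $\kappa_1=\kappa_1(N)>0$ such that, for every unit vector $b$, the function $\ip{b}{\cdot}$ has oscillation at least $\kappa_1$ on that rim.

Now apply Lemma~\ref{lem:fans} to $K$, the marker $Q'$, and $\kappa_1/\pi^2$. In a layout of the resulting patch with at most $K$ lengths, every marker would be $(\kappa_1/\pi^2)$-steep. So there is no such layout.
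\end{proof}

A triangulation is \emph{stacked} if it can be built from $K_4$ by repeatedly adding a degree-three vertex in a face.

\begin{theorem}\label{thm:lengths}
For every positive integer $k$ there is a stacked triangulation all of whose realizations, convex or not, have more than $k$ distinct edge lengths.
\end{theorem}

\begin{proof}
Take the patch of Lemma~\ref{lem:patch} for $K=k^3$, and add a vertex $o$ adjacent to all of its vertices. Building the patch one triangle at a time shows that the result is a stacked triangulation. Given a realization, project the patch radially onto the unit sphere about $o$. For each edge $uv$ of the patch, the vertices $o,u,v$ are pairwise adjacent and so are not collinear. Thus $uv$ projects to an arc of length strictly between $0$ and $\pi$. The rim projects to a simple curve, because the faces at $o$ do not cross. We have therefore obtained a layout. The length of the arc $uv$ is determined by the three sides of triangle $ouv$. A realization with at most $k$ lengths would give a layout with at most $k^3$ lengths, which does not exist.
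\end{proof}

\section{Convex realizations with linearly many lengths}

For convex polyhedra, a much stronger bound follows from a spatial version of the nested triangles argument of graph drawing~\cite{DLT}. Call a face of a convex polyhedron \emph{$\alpha$-flat} if its dihedral angles are all at least $\pi-\alpha$. We use Eppstein's result that, for every $\alpha>0$, there is a triangulation (a sufficiently iterated Kleetope) that has an $\alpha$-flat face in each of its convex realizations~\cite[Section 3.2]{Epp}.

\begin{theorem}\label{thm:convex}
For all sufficiently large $n$, there is an $n$-vertex triangulation all of whose convex realizations have $\Omega(n)$ distinct edge lengths.
\end{theorem}

\begin{proof}
Let $G$ be Eppstein's triangulation for $\alpha=\pi/8$. In each face $v_1v_2v_3$ of $G$, add vertices $v_4,v_5,\dots$, inserting each into the triangle formed by the previous three. Distribute the new vertices evenly, so that there are $n$ vertices in total and $\Omega(n)$ in each face of $G$.

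Take a convex realization. Removing the added vertices in reverse order, and taking convex hulls, gives convex realizations of the intermediate triangulations and of $G$. Choose a $\pi/8$-flat face $\Delta_1=v_1v_2v_3$ in this realization of $G$. Let $P_i$ be the convex hull of the vertices of $G$ together with $v_4,\dots,v_{i+2}$. Then $\Delta_i=v_iv_{i+1}v_{i+2}$ is a face of $P_i$.

Suppose that $\Delta_i$ is $\alpha$-flat in $P_i$, with $\alpha<\pi/2$. The later vertices of the sequence lie beyond the plane of $\Delta_i$, and behind the planes of its three neighbors. So each of them projects perpendicularly to a point $z\in\Delta_i$, and its height $h$ satisfies
\begin{equation}\label{eq:height}
0<h\le\tan\alpha\cdot\dist(z,\partial\Delta_i).
\end{equation}

Apply this first to $\Delta_1$. The part of the boundary of $P_i$ that replaces $\Delta_1$ is the graph of a nonnegative concave function over $\Delta_1$, bounded above by $\tan(\pi/8)\dist(z,\partial\Delta_1)$. Each of its affine pieces is nonnegative on all of $\Delta_1$, and so has slope at most $\tan(\pi/8)$. The outward normals of $\Delta_i$ and of its neighbors in $P_i$ are therefore all within $\pi/8$ of the normal of $\Delta_1$. Consequently every $\Delta_i$ is $\pi/4$-flat in $P_i$.

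Now let $y,y'$ be two vertices of $\Delta_{i+3}$, with projections $z,z'$ and heights $h,h'$ over $\Delta_i$. By \eqref{eq:height}, $\Delta_i$ contains the circles of radii $h$ and $h'$ centered at $z$ and $z'$. Its diameter is thus at least $|z-z'|+h+h'>|y-y'|$. So the longest sides of $\Delta_1,\Delta_4,\Delta_7,\dots$ have strictly decreasing lengths.
\end{proof}

\section{Conclusions and open problems}

We have shown that, without convexity, every triangulation can be realized with two equal sides in each face, but that the number of different lengths cannot be bounded. The first result also disposes of one of the algorithmic problems in~\cite{Epp}: testing whether a triangulation has a non-self-crossing isosceles realization is trivial. Our methods do not address the complexity of the convex problem, and our proof gives no efficient way to construct a realization. The polyhedra it produces are extremely elongated. Is there always an isosceles realization in which the ratio between the longest and shortest edges is polynomial in the number of vertices?

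For convex realizations we have determined the worst-case number of edge lengths up to a constant factor. For non-convex realizations we have proved only that it is unbounded, and the triangulations used in the proof are enormous. What is its true growth rate? In particular, do $o(n)$ lengths always suffice?

Finally, Theorem~\ref{thm:lengths} relies on vertices of high degree and on the rigidity provided by separating triangles. Do boundedly many lengths suffice for 4-connected triangulations, or for triangulations of bounded degree? The conjecture of Doyle and Ellison~\cite{DoyEll} concerns the case of degree at most six.

\end{document}
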